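# A short proof of the separation principle for left-invariant evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kogoj, Pinchover and Polidoro proved that extremal nonnegative ancient solutions of a left-invariant Hörmander equation with drift are exponential along suitable flows that preserve solutions. Their proof rests on a Harnack inequality on attainable sets, obtained from axiomatic potential theory. We observe that, if the flow parameter is taken as the time variable, the equation becomes a heat equation without drift on an auxiliary Lie group. It then suffices to know that a symmetric heat kernel is positive on the diagonal. The resulting proof is short and dispenses with two of the three structural hypotheses.

## 1. The theorem

Let $X_0,X_1,\dots,X_m$ be smooth vector fields on $\mathbb R^N$. Put
$$
Y=X_0-\partial_t,\qquad \mathcal L=-\sum_{j=1}^m X_j^2-Y,\qquad D=\mathbb R^N\times(-\infty,T),\quad 0<T\le\infty .
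$$
Let $\mathcal H_+$ be the cone of smooth nonnegative solutions of $\mathcal Lu=0$ in $D$. A nonzero $u\in\mathcal H_+$ is *extremal* if it spans an extreme ray. Equivalently, every $v\in\mathcal H_+$ with $v\le Cu$ for some constant $C$ is a multiple of $u$.

Our only structural assumption is:

**(H1)** The fields $X_1,\dots,X_m,Y$ are left-invariant for a Lie group structure $\mathbb G$ on $\mathbb R^{N+1}$.

Fix any $\omega\in\mathbb R^m$ and put $Z=\sum_j\omega_jX_j+Y$. The flow of $Z$ is $z\mapsto z\exp(sZ)$, and it lowers the coordinate $t$ by $s$. So for a function $u$ on $D$ we may define
$$
u_s(z)=u(z\exp(sZ)),\qquad z\in D,\ s\ge0 .
$$

**Theorem 1 (separation principle).** *Assume (H1). Let $u\in\mathcal H_+$ be extremal, and suppose that $\mathcal Lu_s=0$ in $D$ for every $s>0$. Then there is $\beta\in\mathbb R$ such that*
$$
u(z\exp(sZ))=e^{-\beta s}u(z)\qquad\text{for all } z=(x,t)\in D,\ s>t-T .
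$$
*In particular, if $u(z)>0$, then $u>0$ in a neighbourhood of the curve $\{z\exp(sZ):s>t-T\}$.*

### Previous work

For nondegenerate parabolic equations, the separation principle was developed by Korányi and Taylor [KT], Pinchover [Pi] and Murata [Mu]. Their scheme, which we keep, is to prove $u_s\le C_su$ and then use extremality. The difficulty lies in that inequality.

Theorem 1 is due to Kogoj, Pinchover and Polidoro [KPP, Theorem 1.4]. They assume that the flow preserves all of $\mathcal H_+$, and they impose two further hypotheses:

- **(H0)** The fields $X_1,\dots,X_m,Y$ satisfy Hörmander's bracket condition on $\mathbb R^{N+1}$.
- **(H2)** For small $s>0$, the point $\exp(sZ)$ is interior to the closure of the set attainable from the origin, within some bounded open set, by paths $\dot\gamma=\sum_j\lambda_jX_j+Y$ with piecewise constant controls $\lambda_j$.

They deduce $u_s\le C_su$ from the Harnack inequality of Kogoj and Polidoro [KP], which extends [CNP]. Besides Hörmander's hypoellipticity theorem, the proof of that inequality has three parts:

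1. The solutions form a Doob harmonic space. This uses Bony's weak Harnack inequality and his construction of regular domains for the Dirichlet problem [Bo].
2. An abstract Harnack inequality holds on absorbent sets of such spaces [CC, Proposition 6.1.5].
3. Absorbent sets contain attainable sets, by Amano's theorem on the propagation of maxima [Am].

I know of no other proof of the theorem in this generality.

### What is new

The proof below uses none of 1–3, and no maximum principle or control theory. The new step is the substitution (3), which removes both $Y$ and $\omega$ from the problem.

What remains is a near-diagonal estimate for a symmetric heat equation, Lemma 2. That estimate is a special case of the known local Harnack inequality on Lie groups [VSC]. We prove it directly from the two general facts in Section 2.

The argument also shows that (H0) and (H2) are unnecessary. The proof of Theorem 1 is complete at the end of Section 3. Section 4 recovers two applications from [KPP]: uniqueness for the positive Cauchy problem and the Liouville theorem on Carnot groups.

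## 2. Two standard tools

**Hypoellipticity** [Hö]. Let $P=\sum_{j\ge1}W_j^2+W_0+c$ have smooth real coefficients on a manifold $O$. If the vector fields $W_0,W_1,\dots$ and their iterated brackets span every tangent space, then every distribution solution of $Pw=0$ is smooth.

Fix a smooth positive measure on $O$. The solutions in $L^1(O)$ form a closed subspace, and its inclusion into $C^\infty(O)$ has closed graph, so the inclusion is continuous. Thus, for every compact $K\subset O$,
$$
\sup_K|w|\le C_K\int_O|w|\qquad\text{whenever } Pw=0 \text{ in } O, \tag{1}
$$
and each derivative of $w$ satisfies a bound of the same form.

**Brownian motion on a Lie group** ([It], [Hu]; see also [Mc, Chapter 4]). Let $V_1,\dots,V_m$ be any left-invariant vector fields on a connected Lie group $H$ with identity $\mathbf 1$, and let $\Delta=\sum_jV_j^2$. Let $B$ be a standard Brownian motion in $\mathbb R^m$. The Stratonovich equation
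$$
d\xi_s=\sqrt2\,\sum_jV_j(\xi_s)\circ dB^j_s,\qquad \xi_0=\mathbf 1,
$$
has a continuous solution for all $s\ge0$, with the following properties.

- **(B1)** For smooth $f$, the process $f(\xi_s,s)-\int_0^s(\partial_s+\Delta)f(\xi_\tau,\tau)\,d\tau$ is a local martingale. This is Itô's formula.
- **(B2)** $\xi_{2s}$ has the law of a product of two independent copies of $\xi_s$, and $\xi_s^{-1}$ has the same law as $\xi_s$.

The reason for (B2) is that $\xi_s$ is the limit in law of the product of $n$ independent copies of $\exp\big(\sqrt2\sum_jB^j_{s/n}V_j\big)$. Inverting this product only reverses the order of the factors and changes the signs of the Gaussian variables.

## 3. The proof

**Lemma 2.** *Suppose that $V_1,\dots,V_m$ generate the Lie algebra of the connected Lie group $H$, and let $\sigma>0$. There are a constant $C>0$ and a neighbourhood $U$ of $\mathbf 1$ such that every smooth solution $w\ge0$ of $(\partial_s+\Delta)w=0$ on $H\times[0,\infty)$ satisfies*
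$$
w(h,\sigma)\le C\,w(\mathbf 1,0)\qquad\text{for all } h\in U .
$$

*Proof.* As in [Bo], we bound a local integral of $w$ by means of a kernel and then apply (1). Let $dh$ be a left Haar measure on $H$, and let $\mu_s$ be the law of $\xi_s$.

*The kernel is smooth.* For $f\in C_c^\infty(H\times(0,\infty))$ the local martingale in (B1) is bounded. Taking expectations gives
$$
\int_0^\infty\!\!\int_H(\partial_s+\Delta)f\,d\mu_s\,ds=0 .
$$
So the measure $d\mu_s\,ds$ is annihilated by the adjoint operator $-\partial_s+\sum_j(V_j+\operatorname{div}V_j)^2$, to which Hörmander's theorem applies. Hence $d\mu_s=p_s(h)\,dh$, with $p\ge0$ smooth on $H\times(0,\infty)$. This holds for every $s>0$, because $\mu_s$ is weakly continuous in $s$.

*The kernel is positive at $\mathbf 1$.* By (B2), for almost every $h$,
$$
p_{2s}(h)=\mathbb E\,p_s(\xi_s^{-1}h)=\mathbb E\,p_s(\xi_sh).
$$
Let $h\to\mathbf 1$ through such points. Fatou's lemma gives
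$$
p_{2s}(\mathbf 1)\ge\mathbb E\,p_s(\xi_s)=\int_Hp_s^2\,dh>0 .
$$
Therefore $p\ge c>0$ on some open neighbourhood $O\subset H\times(0,2\sigma)$ of $(\mathbf 1,\sigma)$.

*The estimate.* By (B1), $w(\xi_s,s)$ is a nonnegative local martingale, so $\mathbb E\,w(\xi_s,s)\le w(\mathbf 1,0)$. Consequently
$$
c\int_Ow\;\le\;\int_0^{2\sigma}\mathbb E\,w(\xi_s,s)\,ds\;\le\;2\sigma\,w(\mathbf 1,0). \tag{2}
$$
Now apply (1) to $P=\partial_s+\Delta$, with $K\subset O$ a compact neighbourhood of $(\mathbf 1,\sigma)$. ∎

**Proof of Theorem 1.** On the product group $\mathbb G\times\mathbb R$, with points $(g,r)$, consider the left-invariant fields
$$
V_j=X_j-\tfrac12\omega_j\,\partial_r,\qquad j=1,\dots,m .
$$
Let $H$ be the connected Lie subgroup whose Lie algebra they generate. It carries its own Lie group topology and need not be closed. By construction, Lemma 2 applies to $H$.

Fix $z\in D$. The $t$-coordinate of $zg$, as a function of $(g,r)$, is annihilated by the $V_j$ and hence by their brackets. It is therefore constant on $H$, so $zg\in D$ for all $(g,r)\in H$. Define a smooth function $w\ge0$ on $H\times[0,\infty)$ by
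$$
w(g,r,s)=E\cdot u_s(zg),\qquad E=e^{\,r-|\omega|^2s/4}. \tag{3}
$$
(The factor $E$ is modelled on the Cameron–Martin density.)

We have $\partial_su_s=Zu_s$, since $Z$ commutes with its own flow. We also have $\sum_jX_j^2u_s=-Yu_s$, by hypothesis. Using left invariance, and evaluating derivatives of $u_s$ at $zg$, we obtain
$$
\Delta w=E\sum_j\big(X_j-\tfrac12\omega_j\big)^2u_s
=E\big(-Z+\tfrac14|\omega|^2\big)u_s=-\partial_sw .
$$
Lemma 2 gives $w(\mathbf 1,\sigma)\le C_\sigma w(\mathbf 1,0)$, with $C_\sigma$ independent of $z$. That is,
$$
u_\sigma\le C_\sigma\,e^{|\omega|^2\sigma/4}\,u\quad\text{in } D,\qquad\text{for every }\sigma>0 .
$$

Since $u$ is extremal, $u_s=\kappa(s)u$ for some constants $\kappa(s)$. Evaluating at a point where $u>0$ shows that $\kappa$ is smooth on $[0,\infty)$. Differentiating at $s=0$ gives $Zu=-\beta u$ in $D$, where $\beta=-\kappa'(0)$. Integrating this equation along the integral curves of $Z$ gives the stated formula. The last assertion follows because $\{u>0\}$ is open. ∎

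## 4. Two applications

Now let $X_0=0$. Assume that $X_1,\dots,X_m$ are left-invariant on a Lie group $G=(\mathbb R^N,\cdot)$ and generate its Lie algebra. Then (H1) holds with $\mathbb G=G\times\mathbb R$, and backward time shifts preserve $\mathcal H_+$. Lemma 2, applied on $G$ to $w(h,s)=u(xh,t-s)$, gives
$$
u(xh,t-\sigma)\le C_\sigma\,u(x,t)\qquad\big(u\in\mathcal H_+,\ (x,t)\in D,\ h\in U_\sigma\big), \tag{4}
$$
where $U_\sigma$ is a neighbourhood of $\mathbf 1$.

**Corollary 3** ([KPP, Theorem 6.1]). *A nonnegative solution $u$ of $\mathcal Lu=0$ in $G\times(0,T)$, continuous up to $t=0$, is determined by its initial value $\varphi=u(\cdot,0)$.*

*Proof.* We first reduce to zero initial data, following Donnelly [Do]. Let $\xi$ be the Brownian motion on $G$ associated with the $X_j$, and put $Qf(x,t)=\mathbb E f(x\xi_t)$. The process $u(x\xi_s,t-s)$, $0\le s<t$, is a nonnegative local martingale. Hence $Q\varphi\le u$, by Fatou's lemma.

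Choose $f_k\in C_c^\infty(G)$ with $0\le f_k\le\varphi$ and $f_k\to\varphi$ pointwise. By Kolmogorov's backward equation, $Qf_k$ solves the Cauchy problem with initial value $f_k$. Extend $u$, $Q\varphi$ and $Qf_k$ by zero to $t<0$. As distributions on $D$,
$$
\mathcal L(u-Qf_k)=(\varphi-f_k)\otimes\delta_{t=0}.
$$
By dominated convergence, $\mathcal L(u-Q\varphi)=0$. By hypoellipticity, $u-Q\varphi$ agrees almost everywhere with some $v\in\mathcal H_+$ that vanishes for $t\le0$. It suffices to show that $v=0$.

Suppose not. Let $a<T$ be maximal such that $v=0$ for $t\le a$, and choose $\sigma>0$ with $a+2\sigma<T$. Write $C=C_\sigma$ and $Sv(x,t)=v(x,t-\sigma)$. By (4), the operator $C-S$ maps $\mathcal H_+$ into itself. For $t\le a+2\sigma$ we have $S^kv=0$ for all $k\ge2$, so at these times
$$
0\le(C-S)^nv=C^nv-nC^{n-1}Sv\qquad\text{for every } n\ge1 .
$$
Dividing by $nC^{n-1}$ and letting $n\to\infty$ gives $Sv=0$ there. Thus $v=0$ for $t\le a+\sigma$, a contradiction. ∎

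The last step replaces the use of Choquet theory in [KT] and [KPP]. It is a discrete relative of the complete monotonicity used in [LZ].

For the second application, let $G$ be a Carnot group with generators $X_1,\dots,X_m$. Let $x'=(x_1,\dots,x_m)$ be its first-layer coordinates, so that $X_jx_i=\delta_{ij}$ for $i,j\le m$.

**Corollary 4** ([KPP, Theorem 3.4]). *Every extremal $u\in\mathcal H_+$ is a positive multiple of $\exp(\langle\alpha,x'\rangle+|\alpha|^2t)$ for some $\alpha\in\mathbb R^m$. Every nonzero $v\in\mathcal H_+$ is an integral of such functions. In particular, $v$ is strictly positive and depends only on $(x',t)$.*

*Proof.* We use the method of Margulis [Ma]; see also [LP]. Theorem 1 with $\omega=0$ gives $u=e^{\beta t}f(x)$. Every $g\in G$ is a finite product of elements of $U_1$, so (4) gives constants $M_g$ with
$$
f(xg)\le M_gf(x)\qquad\text{for all } x,g\in G .
$$
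In particular $f>0$, and we normalize $f(\mathbf 1)=1$.

Let $G_1=G$ and $G_{k+1}=[G,G_k]$. Suppose that $f$ is constant on the cosets of $G_{k+1}$. This is true for large $k$, since $G$ is nilpotent. For $\zeta\in G_k$ we then have $f(\zeta x)=f(x\zeta)\le M_\zeta f(x)$. Left translates of $u$ are solutions, so extremality gives
$$
f(\zeta x)=f(\zeta)f(x)\qquad(\zeta\in G_k,\ x\in G). \tag{5}
$$

If $k\ge2$, take $a\in G$ and $b\in G_{k-1}$. The commutator $[a,b]$ is central modulo $G_{k+1}$, so $[a,b]^{n^2}\equiv[a^n,b^n]$ modulo $G_{k+1}$. Hence
$$
f([a,b])^{n^2}=f(a^nb^na^{-n}b^{-n})\le(M_aM_bM_{a^{-1}}M_{b^{-1}})^n\qquad\text{for all } n\ge 1 .
$$
Thus $f([a,b])\le1$, and the same holds for the inverse $[b,a]$. These commutators generate $G_k$, so (5) shows that $f=1$ on $G_k$ and that $f$ is constant on its cosets.

By descending induction, (5) holds for $k=1$. Each $X_j\log f$ is then a constant $\alpha_j$. The function $\log f-\langle\alpha,x'\rangle$ is annihilated by all the $X_j$, so it is constant. The equation $\mathcal Lu=0$ now gives $\beta=|\alpha|^2$.

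Finally, given $v\in\mathcal H_+$, choose a continuous $\rho>0$ on $D$ with $\int\rho v\le1$. The convex set
$$
\mathcal K=\Big\{u\in\mathcal H_+:\int\rho u\le1\Big\}
$$
is bounded in $C^\infty(D)$ by (1), and closed by Fatou's lemma. It is therefore compact and metrizable.

A nonzero extreme point $u$ of $\mathcal K$ has $\int\rho u=1$ and is extremal. Indeed, a decomposition $u=v_1+v_2$ into nonzero elements of $\mathcal H_+$ expresses $u$ as a convex combination of the functions $v_i/\int\rho v_i$.

Choquet's theorem [Ph] states that each point of a metrizable compact convex subset of a locally convex space is the barycentre of a probability measure on the extreme points. Applied to $v\in\mathcal K$, it gives the required integral. ∎

**Scope.** We do not reprove the general Harnack inequality of [KP], or the separate results of [KPP] on broken paths and on the Mumford and Kolmogorov operators. None of these is used above.
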